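\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\An}{\mathcal A_n}
\newcommand{\FF}{\mathcal F}
\newcommand{\EE}{\mathcal E}
\newcommand{\pp}{\mathfrak p}
\newcommand{\sfs}{\mathsf s}
\newcommand{\sfp}{\mathsf p}
\newcommand{\sfe}{\mathsf e}
\newcommand{\Hb}{\mathrm{Hilb}}
\newcommand{\vac}{v_\emptyset}

\title{The GW/DT correspondence for $\An\times\PP^1$ from a $(-1)$-curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Maulik and Oblomkov that the relative Gromov-Witten and Donaldson-Thomas partition functions of $\An\times\PP^1$ are the same rational function. The surface $\An$ is the complement of a curve $\ell$ in an iterated blow-up of $\CC^2$. On the blow-up, multiplication by $\ell$ is corrected only by $(-1)$-classes. Associativity forces these corrections, and the resulting operator has simple spectrum. The argument treats both theories at once and allows arbitrary relative conditions.
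\end{abstract}

\tableofcontents

\section{Introduction}

Let $\ZZ_{n+1}\subset SL_2$ be the diagonal cyclic subgroup, and let $\An$ be the minimal resolution of $\CC^2/\ZZ_{n+1}$. It contains a chain $E_1,\dots,E_n$ of $(-2)$-curves and inherits the action of the torus $T$ that scales $\CC^2$ with weights $t_1,t_2$. Maulik and Oblomkov \cite{MO2} matched the equivariant Gromov-Witten and Donaldson-Thomas theories of
$$X=\An\times\PP^1$$
relative to fibers over $\PP^1$.

We prove their theorem without integrating over any moduli space attached to a $(-2)$-curve. We use general properties of the two theories and the known case of $\CC^2$. The only further enumerative input is that a rational function of degree two is determined by its divisor and one nonzero value.

\subsection{Definitions}

Our conventions are those of \cite{MNOP,MO2}. Let $U$ be a smooth toric surface covered by the charts $\CC^2_p$ at its fixed points. A relative condition of degree $m$ along a fiber of $U\times\PP^1$ is a partition $\mu$ of $m$ whose $l(\mu)$ parts are labelled by classes in $H_T^*(U)$. Through the Nakajima basis, it is also a class on $\Hb_m(U)$.

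Fix conditions $\mu_1,\dots,\mu_k$ along $k\geq1$ fibers. The series $\mathsf Z'_{\mathrm{DT}}$ sums the residue invariants of class $(\beta,m)$ and Euler characteristic $\chi$ with weight $s^\beta q^\chi$, and is divided by the series of class $(0,0)$. The series $\mathsf Z'_{\mathrm{GW}}$ counts possibly disconnected relative stable maps, with no contracted connected component, with weight $s^\beta u^{2g-2}$. Here $s^\beta=\prod s_i^{d_i}$ for $\beta=\sum d_iE_i$.

\subsection{GW/DT correspondence}

\begin{theorem}\label{main}
For all cohomology-weighted partitions $\mu_1,\dots,\mu_k$ of $m$, the series $\mathsf Z'_{\mathrm{DT}}(X)_{\mu_1,\dots,\mu_k}$ is a rational function of $q,s_1,\dots,s_n$. Under $q=-e^{iu}$,
\begin{equation}\label{corr}
(-iu)^{(2-k)m+\sum l(\mu_j)}\,\mathsf Z'_{\mathrm{GW}}(X)_{\mu_1,\dots,\mu_k}
=(-q)^{-m}\,\mathsf Z'_{\mathrm{DT}}(X)_{\mu_1,\dots,\mu_k}.
\end{equation}
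\end{theorem}

The main theorem of \cite{MO2} is the case where $k=3$ and one condition is the identity class or a divisor. The general case is deduced there from a generation conjecture for $\An$, which we neither use nor prove. In section \ref{affine} we also recover the formula of \cite{MO2} for the divisor operators in terms of $\widehat{\mathfrak{gl}}(n+1)$.

\subsection{Relation to earlier work}

The original proof evaluates the two sides separately. The Gromov-Witten side is computed in \cite{M}. The Donaldson-Thomas side is reduced to the quantum cohomology of $\Hb(\An)$, computed in \cite{MO1}, by a study of the equivariant vertex and of fixed loci in rubber spaces. None of these calculations is used here. Yangians \cite{MOk} and quasimap wall-crossing \cite{Ne1} now offer another approach to the sheaf side. The toric correspondence of \cite{MOOP} takes \cite{MO2} as input. The later results of Pardon \cite{Pa}, Maulik and Ranganathan \cite{MR}, and Nesterov \cite{Ne2} concern absolute invariants, torus-invariant boundaries, and $\beta=0$, respectively.

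Several ingredients are borrowed. Removing the label $1$ by a dimension count on a compactification is an idea of \cite[\S5]{MO2}. Recovering a theory from one operator with distinct eigenvalues is the strategy of \cite{BP,OP2}. Oberdieck \cite{Ob} constrained the divisor operators of K3 surfaces by commutation relations, and Virasoro operators are used in \cite{MOk} to identify an $R$-matrix. Bryan and Leung \cite{BL} studied chains of rational curves by placing them in blow-ups of $\PP^2$. Our operator $\EE$ is a normalization of the operator $\EE_0$ of \cite{OP1}.

\subsection{Overview}

Section 2 introduces the blow-up $Y=\An\cup\ell$ and states a formula for multiplication by $\ell$. Sections 3 and 4 prove it. The formula is the same in the two theories, except for a nonzero scalar $h$ that disappears on restriction to $\An$. Section 5 shows that this one operator determines all the invariants.

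\section{Relative theory of the blow-up}

\subsection{Notation}

Put $a=t_1+t_2$ and $b=(n+1)t_1$, and let $T$ act on a new copy of $\CC^2$ with tangent weights $a,b$. Blow up $n+1$ times, each time at the fixed point on the proper transform of the first axis. Call the result $Y=Y_n$, and let $\ell\subset Y$ be the final proper transform of the axis.

The fan of $Y$ has rays $(1,0),(1,1),\dots,(1,n+1),(0,1)$, the last of which corresponds to $\ell$. The $i$-th fixed point off $\ell$ has weights $b-(i-1)a$ and $ia-b$. Thus, equivariantly,
$$Y\setminus\ell=\An.$$
The exceptional locus consists of $E_1,\dots,E_n$ and a $(-1)$-curve $E_{n+1}$ meeting $\ell$.

Let $e_i=E_i+\dots+E_{n+1}$ be the total transform of the $i$-th exceptional curve. Then $1,e_1,\dots,e_{n+1}$ is an orthogonal basis of $H_T^*(Y)$, and restriction to fixed points gives
\begin{equation}\label{ring}
\int_Y1=\frac1{ab},\quad \int_Ye_i^2=-1,\quad \ell=b-\sum e_i,\quad e_i\,\ell=a\ell,\quad e_ie_j=ae_j\ \ (i<j).
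\end{equation}

The same blow-ups of $\PP^2$ give a projective surface $S=S_n\supset Y$. On $S$ we only consider classes $\beta=\sum d_iE_i$ with $d_i\geq0$. They satisfy $c_1\cdot\beta=\ell\cdot\beta=d_{n+1}$.

We treat the two theories together. In Donaldson-Thomas theory, set $K=\CC(t_1,t_2)((q))$ and $y=-q$. In Gromov-Witten theory, set $K=\CC(t_1,t_2)((u))$ and $y=e^{iu}$. The bracket
$$\langle\mu_1,\dots,\mu_k\rangle^U=\sum_\beta s^\beta\langle\mu_1,\dots,\mu_k\rangle^U_\beta$$
denotes the corresponding side of \eqref{corr}, with $U\times\PP^1$ in place of $X$.

\subsection{Fock space}

The space $\FF_U=\bigoplus_mH_T^*(\Hb_m(U))\otimes K$ is generated from the vacuum $\vac$ by the Nakajima operators \cite{Nak}, normalized by
$$[\pp_k(\gamma),\pp_l(\gamma')]=-k\,\delta_{k+l}\int_U\gamma\gamma',\qquad \pp_0=0.$$
Let $(\ |\ )$ be $(-1)^m$ times the Poincar\'e pairing, so that $\pp_k(\gamma)$ is adjoint to $\pp_{-k}(\gamma)$. The identity class and the divisors are, for all $m$ at once,
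$$\mathbf 1=\exp(\pp_{-1}(1))\,\vac,\qquad D=-\tfrac12\pp_{-2}(1)\mathbf 1,\qquad D_\gamma=\pp_{-1}(\gamma)\mathbf 1\quad(\gamma\in H_T^2(U)).$$

On $Y$, write $x_k=\pp_{-k}(1)$ for $k>0$, $\alpha^{(i)}_k=\pp_k(e_i)$, and $A_k=\sum_i\alpha_k^{(i)}$. Then
$$\FF_Y=K[x_1,x_2,\dots]\otimes\Lambda^{\otimes(n+1)},$$
where $\Lambda=\bigoplus\Lambda_m$ is the ring of symmetric functions with the Hall pairing. In terms of power sums, $\alpha_{-k}=\sfp_k$ and $\alpha_k=k\,\partial/\partial\sfp_k$ for $k>0$.

Given an operator $M$ on $\FF_Y$, let $\overline M$ be the operator on $\Lambda^{\otimes(n+1)}$ obtained by deleting all terms containing some $\pp_k(1)$ from its normally ordered form. If $B$ commutes with every $\pp_k(1)$, then $\overline{[M,B]}=[\overline M,B]$.

On $\Lambda$ we use the Virasoro and cut-and-join operators
$$L_k=\frac12\sum_{i+j=k}\alpha_i\alpha_j\quad(k\neq0),\qquad W=\frac16\sum_{i+j+k=0}:\!\alpha_i\alpha_j\alpha_k\!:,\qquad [W,\alpha_{-k}]=kL_{-k}.$$
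Let $c(\square)$ be the content of a box. We recall two facts about Schur functions \cite{Mac}. First, $W\sfs_\lambda=\sum_{\square\in\lambda}c(\square)\,\sfs_\lambda$. Second, $\alpha_{-k}\sfs_\mu=\sum\pm\sfs_\lambda$, summed over the border strips $\lambda/\mu$ of size $k$. Hence
\begin{equation}\label{strip}
L_{-k}\sfs_\mu=\sum\pm\,\bar c(\lambda/\mu)\,\sfs_\lambda
\end{equation}
with the same signs, where $\bar c$ is the mean of the $k$ consecutive contents of the strip. Define
$$\EE\,\sfs_\lambda=\sum_{\square\in\lambda}y^{c(\square)}\,\sfs_\lambda,\qquad \dot\EE=y\frac{\partial\EE}{\partial y},\qquad
f_k=\frac k2\,\frac{y^k+1}{y^k-1}-\frac12\,\frac{y+1}{y-1}.$$

\subsection{Standard properties}

We quote four facts, each valid in both theories. All degrees are complex degrees.

\begin{enumerate}
\item[(A)] \emph{Degeneration} \cite{Li,LW}. If $\eta,\eta^\vee$ run over dual bases for $(\ |\ )$, then
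$$\langle\mu_1,\dots,\mu_k\rangle=\sum_\eta\langle\mu_1,\dots,\mu_j,\eta\rangle\,\langle\eta^\vee,\mu_{j+1},\dots,\mu_k\rangle.$$

\item[(B)] \emph{Dimension and deformation.} Let $U$ be projective and let the $\mu_j$ be homogeneous non-localized classes. The coefficients of $\langle\mu_1,\dots,\mu_k\rangle_\beta$ are then polynomials in $t_1,t_2$ of degree $\sum\deg\mu_j-2m-c_1\cdot\beta$. Their non-equivariant limits are deformation invariant.

\item[(C)] \emph{Localization.} Let $U'\subset U$ be a union of charts containing every effective cycle of class $\beta$. Under
$$\FF_U=\FF_{U'}\otimes\bigotimes_{p\notin U'}\FF_{\CC^2_p},$$
the class $\beta$ bracket of $U$ is the tensor product of that of $U'$ with the brackets of the $\CC_p^2$.

\item[(D)] \emph{The plane} (\cite{BP}, \cite[Theorem 1]{OP2}, \cite[Theorems 3, 4 and Lemma 1]{OP3}). For $U=\CC^2$ we have $\langle\mu\rangle=(\mathbf 1|\mu)$, $\langle\mu,\nu\rangle=(\mu|\nu)$, and $\langle\mu,D,\nu\rangle=(\mu|M_{D,0}\nu)$, where
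\begin{equation}\label{MD}
M_{D,0}=-\sum_{k>0}f_k\,\pp_{-k}\pp_k(\Delta_*c_1)-\frac16\sum_{i+j+k=0}:\!\pp_i\pp_j\pp_k\!:(\Delta_*1).
\end{equation}
Here $\Delta$ is the small diagonal in $U^2$ or $U^3$.
\end{enumerate}

Property (C) holds because a $T$-fixed object is a disjoint union of pieces over $U'$ and over the points $p$. The pieces share an expansion of $\PP^1$, but this does not affect the integrals. Stabilizing them separately gives a map to the product of their moduli spaces. This map is a base change of a proper birational map of stacks of expansions, compatibly with obstruction theories, so it preserves virtual classes \cite{C}. See \cite{AF} for the case of stable maps.

\subsection{Operator formula}

By (A), the two-point bracket of $U$ defines an idempotent operator. By (C) and (D) this operator is the identity modulo $s$, so it is the identity. It follows from (A) that
$$(\mu\circ\nu\,|\,\rho)=\langle\mu,\nu,\rho\rangle$$
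defines a commutative associative product for each $m$. Its unit is dual to the one-point bracket, and $\langle\mu_1,\dots,\mu_k\rangle=\langle\mu_1\circ\dots\circ\mu_k\rangle$.

Let $M_\rho=\sum s^\beta M_{\rho,\beta}$ be multiplication by $\rho$, and abbreviate $M_{D_\gamma}$ to $M_\gamma$. These operators are self-adjoint and commute. Summing over fixed points by (C), we see that \eqref{MD} gives $M_{D,0}$ on every $U$, and that
\begin{equation}\label{Mgamma}
M_{\gamma,0}=-\sum_{k>0}\pp_{-k}\pp_k(\Delta_*\gamma),\qquad [M_{\gamma,0},\pp_{-k}(\gamma')]=k\,\pp_{-k}(\gamma\gamma').
\end{equation}
In particular, by \eqref{ring}, the operator $M_{\ell,0}$ on $\FF_Y$ is
$$N=\sum_{k>0}(bx_k-A_{-k})(k\partial_k+aA_k),\qquad \partial_k=\partial/\partial x_k.$$

\begin{theorem}\label{operator}
In each theory there is a nonzero $h\in K$ such that, on $\FF_Y$,
$$M_\ell=N+\sum_{i=1}^{n+1}z_i\,\EE^{(i)},\qquad z_i=h\,s_i\cdots s_{n+1}.$$
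Here $\EE^{(i)}$ is $\EE$ acting on the $i$-th copy of $\Lambda$.
\end{theorem}

\section{Geometric preliminaries}

\subsection{Deformation}

\begin{lemma}\label{deform}
The non-equivariant brackets of $S$ are unchanged when the $e_i$ are permuted simultaneously in $\beta$ and in the labels. If $\ell\cdot\beta\leq1$, they vanish unless $\beta\in\{0,e_1,\dots,e_{n+1}\}$.
\end{lemma}

\begin{proof}
Iterated blow-ups of $\PP^2$ at $n+1$ ordered points form a smooth family with connected base. By (B) we may take the points to be distinct, and in any order. A class $\beta=\sum m_ie_i$ is then effective only if all $m_i\geq0$, and $\ell\cdot\beta=\sum m_i$.
\end{proof}

\subsection{The cap}

\begin{lemma}\label{cap}
For $S$, $Y$ and $\An$, the unit of $\circ$ is $\mathbf 1$.
\end{lemma}

\begin{proof}
By (C) and (D), it suffices to show that $\langle\mu\rangle^S_\beta=0$ for $\beta\neq0$. We may take $\mu$ from a basis of classes of degree at most $2m$. The bracket then has degree at most $-\ell\cdot\beta$. If the degree is negative, it vanishes. Otherwise it is non-equivariant and $\ell\cdot\beta=0$, so Lemma \ref{deform} applies.
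\end{proof}

In the decomposition (C), a divisor has the form $\rho\otimes\mathbf 1+\mathbf 1\otimes\rho$. When $U'$ is one of the surfaces of Lemma \ref{cap}, the second term contributes only to $\beta=0$. Therefore
\begin{equation}\label{local}
M^U_{\rho,\beta}=M^{U'}_{\rho,\beta}\otimes\mathrm{Id}\qquad(\rho\text{ a divisor},\ \beta\neq0).
\end{equation}

\subsection{Dimension count}

\begin{lemma}\label{dimension}
Let $\rho$ be a divisor and $\beta\neq0$. The following hold on $\FF_Y$.
\begin{enumerate}
\item[(i)] $M_{\rho,\beta}$ commutes with every $\pp_k(1)$, so it is an operator on $\Lambda^{\otimes(n+1)}$.
\item[(ii)] If $\ell\cdot\beta>0$, then $M_{\rho,\beta}=0$ unless $\beta$ is one of the $e_i$.
\item[(iii)] The operators $M_{\rho,e_i}$ are independent of $t_1,t_2$. They are equivariant for permutations of the $e_i$, acting on $\rho$, on $\beta$ and on the tensor factors.
\end{enumerate}
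\end{lemma}

\begin{proof}
Up to nonzero factors, the coefficients of the normally ordered form of $M_{\rho,\beta}$ are the vacuum expectations of
$$[\pp_{k_1}(\gamma_1),[\dots,[\pp_{k_r}(\gamma_r),M_{\rho,\beta}]\dots]],\qquad\gamma_j\in\{1,e_1,\dots,e_{n+1}\}.$$
The factor is a rational number if no $\gamma_j$ equals $1$. By \eqref{local}, we may compute these expectations on $S$, where all the operators preserve non-localized cohomology. The operator $\pp_k(\gamma)$ shifts $\deg-m$ by $\deg\gamma-1$, and by (B) the operator $M_{\rho,\beta}$ shifts it by $1-\ell\cdot\beta$. So the expectation is polynomial in $t_1,t_2$, of degree
$$1-\ell\cdot\beta-\#\{j:\gamma_j=1\}.$$
It vanishes when this degree is negative. When the degree is zero it is non-equivariant, and Lemma \ref{deform} applies. These two cases give all three claims.
\end{proof}

\section{Proof of Theorem \ref{operator}}

\subsection{Three propositions}

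Consider the one-point blow-up $Y_0$, with any independent weights $a,b$ at the center and with exceptional curve $e$. By Lemma \ref{dimension},
$$M_\ell=M_{\ell,0}+s^e\,\Phi,\qquad M_D=M_{D,0}+s^e\,\Psi,$$
where $\Phi,\Psi$ are self-adjoint operators on $\Lambda$ preserving each $\Lambda_m$. The divisor $D_\ell$ is zero for $m=0$, and $D$ is zero for $m\leq1$. Hence $\Phi$ kills $\Lambda_0$, and $\Psi$ kills $\Lambda_0$ and $\Lambda_1$.

\begin{prop}\label{relations}
We have $[W,\Phi]=0$, $[\Phi,\Psi]=0$, and
\begin{equation}\label{vir}
[L_{-k}+f_k\alpha_{-k},\Phi]=[\alpha_{-k},\Psi]\qquad(k>0).
\end{equation}
\end{prop}

\begin{prop}\label{nonzero}
The matrix element $(\sfp_2\,|\,\Phi\,\sfp_1^2)$ is nonzero.
\end{prop}

\begin{prop}\label{reconstruction}
There is a nonzero $h\in K$ with $\Phi=h\EE$ and $\Psi=h\dot\EE$.
\end{prop}

The third proposition will be deduced from the first two. We first show that it implies the theorem.

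\begin{proof}[Proof of Theorem \ref{operator}]
If $\beta\neq0$ and $\ell\cdot\beta=0$, every cycle of class $\beta$ lies in $\An$. The class $\ell$ restricts to zero there, so $M_{\ell,\beta}=0$ by \eqref{local}. By Lemma \ref{dimension}(ii), only the classes $e_i$ remain.

The two charts at the fixed points of $E_{n+1}$ form a copy of $Y_0$. On it, any $\gamma\in H^2_T(Y)$ restricts to $(\gamma\cdot e_{n+1})\,\ell$ plus a constant. So \eqref{local} and Proposition \ref{reconstruction} give
\begin{equation}\label{minusone}
M_{\gamma,e_i}=(\gamma\cdot e_i)\,h\,\EE^{(i)},\qquad M_{D,e_i}=h\,\dot\EE^{(i)}
\end{equation}
for $i=n+1$. Lemma \ref{dimension}(iii) extends this to all $i$. Now take $\gamma=\ell$.
\end{proof}

\subsection{Proof of Proposition \ref{relations}}

The coefficients of $s^{2e}$ and $s^e$ in $[M_D,M_\ell]=0$ give $[\Phi,\Psi]=0$ and
\begin{equation}\label{wdvv}
[M_{D,0},\Phi]=[M_{\ell,0},\Psi].
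\end{equation}
On $Y_0$ we have $\ell=b-e$ and $c_1=a+b-e$, and the diagonal of $Y_0^2$ has class $ab\,(1\otimes1)-e\otimes e$. Also $\int e^3=-(a+b)$, so $\int c_1e^2=0$.

By \eqref{MD}, it follows that $\overline M_{D,0}=-(a+b)W$. By \eqref{Mgamma}, $\overline M_{\ell,0}$ is a scalar on each $\Lambda_m$. Hence \eqref{wdvv} gives $[W,\Phi]=0$.

The same formulas show that, modulo expressions in the $\pp_j(1)$ alone,
$$[M_{D,0},\pp_{-k}(1)]\equiv-k(L_{-k}+f_k\alpha_{-k}),\qquad [M_{\ell,0},\pp_{-k}(1)]\equiv-k\alpha_{-k}.$$
Since $\Phi$ and $\Psi$ commute with every $\pp_j(1)$, the commutator of \eqref{wdvv} with $\pp_{-k}(1)$ gives \eqref{vir}.\qed

\subsection{Proof of Proposition \ref{nonzero}}

The surface $S_0$ is ruled over $e$, and the closure of $\ell$ is a fiber $F$. The class $F+e$ is orthogonal to $e$. So, by \eqref{local}, our matrix element is a nonzero multiple of the non-equivariant bracket
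$$\big\langle\,(2,F_0),\ (1,F_1)(1,1),\ (1,F_2)(1,F_3)\,\big\rangle^{S_0}_e.$$
Here the $F_j$ are general fibers, meeting $e$ at points $r_j$, and the three conditions are imposed over $0,1,\infty$. We show that the leading coefficient is nonzero.

Take a map or subscheme that satisfies the conditions. Its support in the expanded target has one component $C$ of degree one over $e$, and all other components are constant over $S_0$. If $C$ lay in a bubble, two of the three boundary zero-cycles would be equal, which the conditions forbid. So $C$ lies in $S_0\times\PP^1$. The cycles over $0$ and $\infty$ are disjoint, so no line $\{\mathrm{pt}\}\times\PP^1$ occurs there. Therefore $C$ is the graph of the unique rational function $g$ on $e$ with
$$\mathrm{div}(g)=2r_0-r_2-r_3,\qquad g(r_1)=1.$$
For general $r_j$, the function $g$ is unramified over $1$.

Extra points, contracted components and stable bubbles strictly increase $\chi$ or the genus. So for $\chi=1$, or in genus $0$, the only solution is $C$ itself. Its normal bundle is $\mathcal O(4)\oplus\mathcal O(-1)$. Near $C$, the Donaldson-Thomas space is thus the five-dimensional space of degree two functions on $e$. The Gromov-Witten space is, up to the ordering of contact points, the four-dimensional locus of functions with a double zero. Both are smooth of the expected dimension.

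The conditions are pulled back from effective cycles on smooth varieties. They have complementary codimension and cut out a finite nonempty set, so their intersection number is positive.\qed

\subsection{Reconstruction}

We prove Proposition \ref{reconstruction}. Adding a border strip of size $k$ and mean content $\bar c$ changes the eigenvalue of $\EE$ by
$$y^{\bar c}\,\frac{y^{k/2}-y^{-k/2}}{y^{1/2}-y^{-1/2}}.$$
The logarithmic derivative of this expression with respect to $y\,\partial/\partial y$ is $\bar c+f_k$. By \eqref{strip}, this says that the pair $(\EE,\dot\EE)$ satisfies \eqref{vir}.

Let $h$ be the eigenvalue of $\Phi$ on $\Lambda_1$, and put
$$\tilde\Phi=\Phi-h\EE,\qquad\tilde\Psi=\Psi-h\dot\EE.$$
These operators are self-adjoint, satisfy \eqref{vir}, and vanish on $\Lambda_0$ and $\Lambda_1$. We show by induction that they vanish on $\Lambda_m$. If they vanish in lower degrees, then \eqref{vir} reads
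\begin{equation}\label{step}
\tilde\Phi\,(L_{-k}+f_k\alpha_{-k})=\tilde\Psi\,\alpha_{-k}\qquad\text{on }\Lambda_{m-k}.
\end{equation}

\emph{The case $m=2$.} Since $[W,\Phi]=0$, the operator $\Phi$ is diagonal in the basis $\sfs_2,\sfs_{11}$. Its eigenvalues differ by $(\sfp_2|\Phi\,\sfp_1^2)\neq0$, so $\Psi$ is diagonal as well. Let $\tilde\Phi_\pm,\tilde\Psi_\pm$ be the eigenvalues of $\tilde\Phi,\tilde\Psi$ on the two basis vectors. Since $f_1=0$, the cases $k=1,2$ of \eqref{step} give
$$\pm\tilde\Phi_\pm=\tilde\Psi_\pm=(f_2\pm\tfrac12)\,\tilde\Phi_\pm.$$
As $f_2$ is not constant, these eigenvalues all vanish. Since $\Phi$ is nonzero on $\Lambda_2$, we also obtain $h\neq0$.

\emph{The case $m\geq3$.} The adjoint of \eqref{step} is
\begin{equation}\label{adjoint}
(L_k+f_k\alpha_k)\,\tilde\Phi=\alpha_k\tilde\Psi\qquad\text{on }\Lambda_m.
\end{equation}
Apply $\alpha_{-k}$ and sum over $k>0$. This gives $\tilde\Psi=R\,\tilde\Phi$, where $R=\frac1m\sum\alpha_{-k}(L_k+f_k\alpha_k)$. So it suffices to prove $\tilde\Phi=0$. By self-adjointness, $R\,\tilde\Phi=\tilde\Phi R^*$, and therefore $R$ preserves the image of $\tilde\Phi$.

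Suppose this image is nonzero. Over the algebraic closure of $K$, it contains an eigenvector $v=\tilde\Phi w$ of $R$, with eigenvalue $\kappa$. Then $\tilde\Psi w=\kappa v$, so by \eqref{adjoint} the vector $v$ is killed by
$$T_k=L_k+(f_k-\kappa)\alpha_k\qquad(k>0).$$
The relations $[L_j,L_k]=(j-k)L_{j+k}$ and $[L_j,\alpha_k]=-k\alpha_{j+k}$, for $j,k>0$, give
$$[T_j,T_1]-(j-1)T_{j+1}=\big(jf_j-(j-1)f_{j+1}\big)\,\alpha_{j+1}.$$
For $j\geq2$ the coefficient is nonzero, since it has a pole at a primitive $(j+1)$-th root of unity. Hence $\alpha_kv=L_kv=0$ for all $k\geq3$.

The equations $L_3v=L_4v=0$ now say that $\alpha_1\alpha_2v=\alpha_2^2v=0$. So $\alpha_2v$ is killed by all $\alpha_k$ with $k>0$. It has degree $m-2>0$, so it vanishes, and $v$ is a multiple of $\sfp_1^m$. Finally $0=T_2v=\frac12\alpha_1^2v$ forces $v=0$, a contradiction.\qed

\section{Proofs of the main results}

\subsection{Simple spectrum}

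\begin{prop}\label{spectrum}
Let $a,b,y,z_1,\dots,z_{n+1}$ be independent variables. For each $m$, the operator $N+\sum z_i\EE^{(i)}$ has distinct eigenvalues on $H_T^*(\Hb_m(Y))$.
\end{prop}

\begin{proof}
Put $a=\epsilon^2$ and replace $x_k$ by $x_k/\epsilon$. The operator becomes $B_0+\epsilon B_1+\epsilon^2B_2$, where
$$B_0=b\sum_kkx_k\partial_k+\sum_iz_i\EE^{(i)},\qquad B_1=\sum_k(bx_kA_k-kA_{-k}\partial_k),\qquad B_2=-\sum_kA_{-k}A_k.$$
For a multipartition $\lambda=(\lambda^1,\dots,\lambda^{n+1})$, let $V_\lambda$ be spanned by the monomials in $x$ of weight $m-|\lambda|$, tensored with $\bigotimes\sfs_{\lambda^i}$. Let $P_\lambda$ be the projection to $V_\lambda$. The operator $B_0$ acts on $V_\lambda$ by a scalar $\theta_\lambda$. These scalars are distinct, because a partition is determined by its contents.

We have $P_\lambda B_1P_\lambda=0$. By second-order perturbation theory \cite[II.2]{K}, the eigenvalues deforming $\theta_\lambda$ are $\theta_\lambda+\epsilon^2\eta+o(\epsilon^2)$, where $\eta$ runs over the eigenvalues on $V_\lambda$ of
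$$P_\lambda B_2P_\lambda+\sum_{\nu\neq\lambda}\frac{P_\lambda B_1P_\nu B_1P_\lambda}{\theta_\lambda-\theta_\nu}.$$
The first term is a scalar. In the sum, $\nu$ arises by adding a border strip of some size $k$ to some $\lambda^i$, or by removing one. Define the \emph{weight} of the strip to be $\xi=z_i\sum y^{c(\square)}$, summed over its boxes. An added strip contributes $-bk\,x_k\partial_k/(bk-\xi)$, and a removed strip contributes $bk\,\partial_kx_k/(bk-\xi)$. Up to an additive scalar, we obtain
$$\sum_kg_k\,x_k\partial_k,\qquad g_k=\sum_{\text{removable $k$-strips}}\frac{b}{b-\xi/k}\ -\sum_{\text{addable $k$-strips}}\frac{b}{b-\xi/k}.$$

View the $g_k$ as functions of $b$. They have no poles in common, since the weight of a $k$-strip has exactly $k$ terms. Each $g_k$ has a pole, since the strip extending the first row of $\lambda^1$ shares its weight with no other strip. So the $g_k$ are linearly independent over $\QQ$, and distinct monomials in $x$ have distinct eigenvalues $\eta$.
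\end{proof}

\subsection{Proof of Theorem \ref{main}}

Fix $m$, let $r$ be the rank of $H_T^*(\Hb_m(Y))$, and put $K_0=\QQ(t_1,t_2,y)\subset K$. By Theorem \ref{operator} and Proposition \ref{spectrum}, the minimal polynomial of $M_\ell$ has degree $r$. Since $\mathbf 1$ is the unit, the powers
$$\mathbf 1,\ M_\ell\mathbf 1,\ \dots,\ M_\ell^{r-1}\mathbf 1$$
of $D_\ell$ are linearly independent. In this basis the brackets are
$$\langle M_\ell^{j_1}\mathbf 1,\dots,M_\ell^{j_k}\mathbf 1\rangle^Y=(\mathbf 1\,|\,M_\ell^{j_1+\dots+j_k}\mathbf 1).$$
The matrix of $M_\ell$ has entries in $K_0[z_1,\dots,z_{n+1}]$ and is the same in both theories. Therefore $\langle\mu_1,\dots,\mu_k\rangle^Y$ is given in both theories by one rational function
$$G\in K_0(s_1,\dots,s_n,z),\qquad z=z_{n+1}=hs_{n+1}.$$

The bracket is a power series in $s_1,\dots,s_n,z$, so $G$ has no pole along $z=0$. Setting $z=0$ keeps exactly the curve classes of $\An$. Take the $\mu_j$ in $\FF_{\An}\otimes\vac\subset\FF_Y$, an inclusion defined over $\QQ(t_1,t_2)$. By (C), in both theories,
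$$\langle\mu_1,\dots,\mu_k\rangle^{\An}=G|_{z=0}\in K_0(s_1,\dots,s_n).$$
This proves rationality and \eqref{corr}.

The equality also holds for each $\beta$ separately. Write $G|_{z=0}=P/Q$ with $P,Q\in K_0[s]$. The bracket is the unique solution of $QZ=P$ in $K[[s]]$. Applying a $K_0$-linear retraction $K\to K_0$ to its coefficients shows that this solution lies in $K_0[[s]]$.\qed

\subsection{Affine algebra operators}\label{affine}

We close by deriving the explicit divisor operators, which were not needed above. The basic representation of $\widehat{\mathfrak{gl}}(n+1)$ is realized on $n+1$ free fermions by
$$\sfe_{ij}(d)=\sum_{r\in\ZZ+1/2}:\!\psi^{(i)}_{r-d}\,\psi^{(j)*}_r\!:.$$
Its subspace of $\mathfrak{gl}(n+1)$-weight zero is $\Lambda^{\otimes(n+1)}$, with $\sfe_{ii}(k)=\alpha_k^{(i)}$. Following \cite{MO1}, put
$$\Omega_+=\sum_{i<j}\sum_{d\in\ZZ}:\!\sfe_{ji}(d)\,\sfe_{ij}(-d)\!:\,\log(1-y^ds_i\cdots s_{j-1}),$$
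with positive modes ordered to the right. This operator kills $\vac$ and commutes with all $A_k$. It is therefore a normally ordered series in the $\pp_k(E_i)$ with $i\leq n$, and so it acts on $\FF_{\An}$. Let $\omega_1,\dots,\omega_n$ be dual to $E_1,\dots,E_n$.

\begin{prop}
In both theories, on $\FF_{\An}$,
$$M_D=M_{D,0}+(t_1+t_2)\,y\frac{\partial\Omega_+}{\partial y},\qquad M_{\omega_p}=M_{\omega_p,0}+(t_1+t_2)\,s_p\frac{\partial\Omega_+}{\partial s_p}.$$
\end{prop}

\begin{proof}
Work on $Y$, taking $\omega_p=-(e_1+\dots+e_p)$. Let $\rho$ be one of the divisors, and let $\partial$ be the corresponding derivation $y\,\partial/\partial y$ or $s_p\,\partial/\partial s_p$, with $h$ held fixed. Put $H=\sum z_i\EE^{(i)}$. By \eqref{minusone},
$$M_\rho=M_{\rho,0}+\Theta+\partial H,$$
where $\Theta$ collects the classes $\beta\neq0$ of $\An$. The terms linear in $s_{n+1}$ in $[M_\rho,M_\ell]=0$ give
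\begin{equation}\label{linear}
[\Theta,H]=[\overline N,\partial H]-[\overline M_{\rho,0},H].
\end{equation}
By \eqref{ring}, \eqref{MD} and \eqref{Mgamma}, modulo operators diagonal in the Schur basis,
$$\overline M_{\gamma,0}\equiv-a\sum_{i<j,\,k\neq0}(\gamma\cdot e_j)\,\alpha^{(i)}_{-k}\alpha^{(j)}_k,\qquad
\overline M_{D,0}\equiv-a\sum_{i<j,\,k\neq0}\alpha^{(i)}_{-k}\big(L_k^{(j)}+f_{|k|}\alpha_k^{(j)}\big).$$

The eigenvalues of $H$ on $\Lambda^{\otimes(n+1)}$ are distinct, so \eqref{linear} determines the off-diagonal entries of $\Theta$. Such an entry vanishes unless, for some $i<j$, it removes a strip from one of $\lambda^i,\lambda^j$ and adds a strip of the same size to the other. Let $\xi_i,\xi_j$ be the weights of the two strips, and let $\sigma=\pm1$ be the corresponding entry of $\alpha^{(i)}_{-k}\alpha^{(j)}_k$. The entries of $\overline N$ and $\overline M_{\rho,0}$ are $-\sigma a$ and $-\sigma a\,\partial\log\xi_j$. So the entry of $\Theta$ is
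$$-\sigma a\,\partial\log(1-\xi_i/\xi_j)=-\sigma a\,\partial\log(1-y^ds_i\cdots s_{j-1}),\qquad d=\bar c_i-\bar c_j.$$

On the other hand, the off-diagonal part of $\sfe_{ji}(d)\,\sfe_{ij}(-d)$ is
$$-\sum_{r\neq r'}\big(\psi^{(i)}_{r'}\psi^{(i)*}_r\big)\big(\psi^{(j)}_{r-d}\psi^{(j)*}_{r'-d}\big).$$
It makes exactly the transfers with $\bar c_i-\bar c_j=d$, each with coefficient $-\sigma$. Thus $\Theta-a\,\partial\Omega_+$ is diagonal.

The class $\sum e_i=b-\ell$ is constant on $\An$, so $\Theta$ commutes with $A_{-1}$ by \eqref{local} and Lemma \ref{dimension}(i). The operator $A_{-1}$ adds a box in every possible way, so a diagonal operator commuting with it is a scalar. Both $\Theta$ and $\Omega_+$ kill $\vac$, so this scalar is zero.
\end{proof}

These are the operators of quantum multiplication on $\Hb(\An)$ found in \cite[\S2.6]{MO1}. The Donaldson-Thomas/Hilbert correspondence of \cite{MO2} for divisors follows by comparison.

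\end{document}
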